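\documentclass[12pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\Re{{\rm Re\,}}
\def\Im{{\rm Im\,}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Existence and uniqueness for the Dalley--Johnson--Morris string equation, and its Jackiw--Teitelboim limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dalley, Johnson and Morris proposed to define two-dimensional quantum gravity beyond perturbation theory by a real pole-free solution of an equation in the Painlev\'e XXXIV hierarchy. We solve their boundary value problem for every order, all real lower couplings and every value of the parameter $\Gamma\ge0$. There are exactly two solutions if $0<\Gamma<1$ and exactly one otherwise. The Jackiw--Teitelboim gravity and supergravity models lead to an equation of infinite order, which has been studied numerically by truncation. We prove that the solutions of the truncated equations converge, and that the limit is pole-free and has the expected asymptotics. The proofs combine the steepest descent analysis of a model Riemann--Hilbert problem with Weyl theory. They also give the uniqueness of the Hastings--McLeod solutions of the Painlev\'e II hierarchy.
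\end{abstract}

\section{Introduction and statement of results}

For $k\ge1$, $\Gamma\ge0$ and real $t_1,\dots,t_k$ with $t_k>0$, consider the equation
\begin{equation}\label{string}
u\cR^2-\tfrac12\cR\cR''+\tfrac14(\cR')^2=\Gamma^2,
\end{equation}
where primes denote derivatives with respect to $x$ and
\begin{equation}\label{Rdef}
\cR=x+\sum_{j=1}^k t_jR_j[u].
\end{equation}
The Gelfand--Dickey polynomials $R_1=u$, $R_2=u^2-\frac13u''$, \dots\ are defined by the formal series
\begin{equation}\label{rho}
\rho=1+\sum_{j\ge1}\binom{2j}{j}\frac{R_j[u]}{(-4z)^j},\qquad
(z+u)\rho^2-\tfrac12\rho\rho''+\tfrac14(\rho')^2=z.
\end{equation}
If $u^{(i)}$ is given weight $i+2$, then $R_j$ is homogeneous of weight $2j$, and it contains $u^{(2j-2)}$ with a non-zero coefficient.

Equation \eqref{string} is the $k$th member of the Painlev\'e XXXIV hierarchy \cite{CJPi}. Dalley, Johnson and Morris \cite{DJM1,DJM2,DJMW} obtained it from complex matrix models, and it was later identified as the string equation of the type 0A minimal strings \cite{KMS}. The solution of interest is real, has no poles on the real line, and satisfies
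\begin{equation}\label{BC}
u(x)\sim(-x/t_k)^{1/k}\quad\text{as }x\to-\infty,\qquad u(x)\to0\quad\text{as }x\to+\infty.
\end{equation}
Its existence and uniqueness, up to a choice of sign in $\cR\sim\pm\Gamma u^{-1/2}$ at $-\infty$, have been assumed since \cite{DJM1,DJM2} on the basis of formal and numerical evidence; see also \cite{CJP}.

More recently Johnson \cite{J1,J2,J3} used \eqref{string} with $k=\infty$ and
\begin{equation}\label{JT}
t_j=\frac{\pi^{2j-2}}{2\,j!\,(j-1)!}\qquad\text{or}\qquad t_j=\frac{\pi^{2j}}{(j!)^2}
\end{equation}
to propose non-perturbative definitions of Jackiw--Teitelboim (JT) gravity \cite{SSS} and supergravity, respectively. In that work the sum \eqref{Rdef} is truncated and the resulting equation is solved numerically. To our knowledge it has not been proved that this procedure has a limit.

We settle both questions. The relevant solutions come from a Riemann--Hilbert (RH) problem that makes sense for finite and infinite $k$ alike.

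\subsection{The model RH problem}

We collect the couplings in $f(v)=\sum_{j\ge1}t_jv^j$. For $\Lambda>0$, let $\cT_\Lambda$ be the class of all $f$ with
\begin{equation}\label{class}
t_1>0,\qquad 0\le t_{j+1}\le\Lambda t_j/j^2\quad(j\ge1).
\end{equation}
Both sequences \eqref{JT} and all their truncations belong to $\cT_{\pi^2}$. We call $f$ \emph{admissible} if it lies in some $\cT_\Lambda$, or if it is a real polynomial of degree $k\ge1$ with $t_k>0$. We take $\eta_0=1/(8\sqrt\Lambda)$ in the first case and any $\eta_0>0$ in the second. With principal branches, put
\begin{equation}\label{theta}
\theta(z)=z^{1/2}\Big(x+\sum_{j\ge1}c_jt_j(-z)^j\Big),\qquad c_j=\frac{4^j(j!)^2}{(2j+1)!}.
\end{equation}
We use the matrices $\sigma_3=\smat100{-1}$, $N=\frac1{\sqrt2}\smat1ii1$ and $J=\smat01{-1}0$. For $\gamma>-1$ let
\[
W(z)=\mat1{w(z)}01,\qquad
w(z)=\begin{cases}z^\gamma/(2i\sin\pi\gamma),&\gamma\notin\mathbb Z,\\
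(-z)^\gamma\log z/(2\pi i),&\gamma\in\mathbb Z.\end{cases}
\]
All contours are oriented from left to right, so that $w_+-w_-=|z|^\gamma$ on $(-\infty,0)$. Finally, define the lenses $\Omega_\pm=\{\pm\Im z>0,\ \Re z^{1/2}<\eta_0\}$, and let
\begin{equation}\label{Tdef}
T(z)=\mat10{\mp e^{\pm\pi i\gamma}}1\ \text{ in }\Omega_\pm,\qquad T(z)=I\ \text{ elsewhere}.
\end{equation}

\paragraph{Riemann--Hilbert problem for $\Psi$}
\begin{enumerate}
\item[(a)] $\Psi(z)=B(z)W(z)z^{\gamma\sigma_3/2}T(z)$, where $B:\mathbb C\to\mathbb C^{2\times2}$ is entire.
\item[(b)] $\Psi(z)=(I+O(1/z))\,z^{-\sigma_3/4}Ne^{\theta(z)\sigma_3}$ as $z\to\infty$.
\end{enumerate}
Condition (a) prescribes both the jumps and the behavior at the origin. The function $BWz^{\gamma\sigma_3/2}$ has the jump
\begin{equation}\label{jump}
\mat{e^{\pi i\gamma}}10{e^{-\pi i\gamma}}=\mat10{e^{-\pi i\gamma}}1J\mat10{e^{\pi i\gamma}}1
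\end{equation}
on $(-\infty,0)$. Thus $\Psi$ has the jump $J$ there, and lower triangular jumps on the lips of the lenses. For $f(v)=v$ this is the Painlev\'e XXXIV problem of Its, Kuijlaars and \"Ostensson \cite[Section 1.3]{IKO2}, with $\gamma=2\alpha$, $x=-s$ and $b_1=0$.

\begin{theorem}\label{thm1}
Let $f$ be admissible and $\gamma>-1$. The RH problem has a unique solution for every $x\in\mathbb R$. Define $u_\gamma(x)$ and $\cR_\gamma(x)$ by
\begin{align}
&-2iz^{1/2}\Psi_{11}(z)\Psi_{12}(z)=1-\frac{u_\gamma(x)}{2z}+O(z^{-2}),\qquad z\to+\infty,\label{udef}\\
&\cR_\gamma(x)=-2i\gamma B_{11}(0)B_{12}(0)\ \text{ if }\gamma\ne0,\qquad
\cR_0(x)=\tfrac1\pi B_{11}(0)^2.\label{Rat0}
\end{align}
These functions are real and analytic on $\mathbb R$, and they satisfy \eqref{string} with $\Gamma=|\gamma|$. If $f$ is a polynomial, they also satisfy \eqref{Rdef}. Moreover,
\begin{equation}\label{plus}
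u_\gamma(x)=O(1/x)\qquad\text{as }x\to+\infty.
\end{equation}
\end{theorem}

\subsection{Main results}

For large $-x$, let $u_0=u_0(x)$ be the largest real root of $f(u_0)+x=0$. Our first main result concerns equations of finite order.

\begin{theorem}\label{thm2}
Let $f$ be a real polynomial of degree $k\ge1$ with $f(0)=0$ and $t_k>0$.
\begin{enumerate}
\item[\rm(a)] For every $\gamma>-1$, as $x\to-\infty$,
\begin{equation}\label{minus}
u_\gamma=u_0\big(1+O(|x|^{-1-\frac1{2k}})\big),\qquad u_0^{1/2}\cR_\gamma=\gamma+O(|x|^{-1-\frac1{2k}}).
\end{equation}
\item[\rm(b)] Let $u\in C^\infty(\mathbb R)$ be a real solution of \eqref{string}--\eqref{Rdef}. Suppose that $u$ is bounded below, grows at most polynomially, and tends to $+\infty$ as $x\to-\infty$. Then $u=u_\gamma$ for some $\gamma>-1$ with $|\gamma|=\Gamma$.
\end{enumerate}
Consequently, the problem \eqref{string}, \eqref{Rdef}, \eqref{BC} has exactly two smooth real solutions if $0<\Gamma<1$, and exactly one if $\Gamma=0$ or $\Gamma\ge1$.
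\end{theorem}

The second allows infinitely many couplings.

\begin{theorem}\label{thm3}
Let $f\in\cT_\Lambda$ and $\gamma>-1$.
\begin{enumerate}
\item[\rm(a)] Let $f_n\in\cT_\Lambda$ converge to $f$ coefficientwise. Then $u_\gamma(\cdot\,;f_n)\to u_\gamma(\cdot\,;f)$ and $\cR_\gamma(\cdot\,;f_n)\to\cR_\gamma(\cdot\,;f)$, locally uniformly on $\mathbb R$ together with all derivatives.
\item[\rm(b)] Let $e_0>0$. There are $C$ and $\lambda_0$, depending only on $\Lambda,\gamma,e_0$, such that for $u_0\ge e_0$, $x=-f(u_0)$ and $\lambda=f'(u_0)\ge\lambda_0$,
\begin{equation}\label{minus2}
|u_\gamma(x)-u_0|+|u_0^{1/2}\cR_\gamma(x)-\gamma|\le C/\lambda.
\end{equation}
\end{enumerate}
\end{theorem}

Thus, for the couplings \eqref{JT}, the solutions of the truncated equations converge to a real pole-free function. It tends to $0$ at $+\infty$ and follows $u_0(x)$ at $-\infty$. Planck's constant is restored by replacing $(x,f)$ with $(x/\hbar,f/\hbar)$. This preserves $\cT_\Lambda$, so \eqref{minus2} also gives the classical limit $\hbar\to0$ at fixed $x<0$.

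The limit does not depend on the approximating sequence. For example, the $(2,2p-1)$ minimal strings, whose couplings are those of JT gravity multiplied by $\prod_{i=1}^{j-1}\big(1-\frac{(2i-1)^2}{(2p-1)^2}\big)$, give the same function as $p\to\infty$. At infinite order, \eqref{Rdef} holds in the sense of part (a). We do not claim that the series $\sum t_jR_j[u_\gamma]$ converges, and our uniqueness theorem concerns finite $k$ only.

\subsection{Earlier work and method}

For $k=1$ the equation is equivalent to Painlev\'e II. In that case the solution is known from the work of Hastings and McLeod \cite{HM} and its extension to non-zero parameter \cite{CKV,FIKN}. For $k\ge2$, pole-free solutions were constructed in the language of the Painlev\'e II hierarchy by Claeys, Its and Krasovsky \cite{CIK} ($\Gamma=0$, $k$ odd) and by Cafasso, Claeys and Girotti \cite{CCG} ($\Gamma=\frac12$). We know of no earlier uniqueness theorem for $k\ge2$, and of no rigorous result at infinite order.

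We take two ideas from \cite{IKO2}. The first is the form of the Deift--Zhou analysis \cite{DZ}. The lenses are moved to the branch point of a $g$-function, the singularity at the origin is absorbed in an explicit factor of the global parametrix, and $\cR$ is read off at the origin. We make this analysis uniform over $\cT_\Lambda$, and hence independent of the order of the equation. The second idea, which appears in the appendix of \cite{IKO2} and earlier in \cite{Moore}, is that each end of the real line fixes part of the Stokes data. We implement it with Weyl solutions, so that no asymptotics of the general solution are needed. That Weyl solutions are preserved by a Lax pair is familiar for the KdV flow, see e.g.\ \cite{Ryb}. Our vanishing lemma is a variant of those in \cite{DKMVZ,IKO1,Cl}.

Section \ref{sec2} proves Theorem \ref{thm3}(a) and Theorem \ref{thm1}, apart from \eqref{plus}. Sections \ref{sec3} and \ref{sec4} treat $x\to-\infty$ and $x\to+\infty$, and Section \ref{sec5} treats uniqueness. The Appendix deals with the Painlev\'e II hierarchy.

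\section{Proof of Theorem \ref{thm1}: solvability and the string equation}\label{sec2}

\subsection{The sign of $\Re\theta$ in the lenses}

\begin{lemma}\label{lens}
Let $z^{1/2}=\eta+i\xi$ with $0\le\eta\le2\eta_0$, and let $x\in\mathbb R$. If $f\in\cT_\Lambda$, then
\begin{equation}\label{lens1}
\Re\theta(z)\ge\eta\big(x+\tfrac45t_1(2\xi^2-\eta^2)\big).
\end{equation}
For every admissible $f$ there are $c,C>0$ such that $\Re\theta(z)\ge\eta(x+c\xi^2-C)$.
\end{lemma}

\begin{proof}
Put $b_j=4^j(j!)^2t_j$ and $p(\xi)=\sum_{j\ge1}b_j\xi^{2j}/(2j)!$. By Taylor's formula,
\begin{equation}\label{taylor}
\Re\theta=\eta x+\sum_{m\ge0}(-1)^mp^{(2m)}(\xi)\frac{\eta^{2m+1}}{(2m+1)!}.
\end{equation}
If $f$ is a polynomial, the term $m=0$ dominates for large $\xi$, and the last assertion follows.

If $f\in\cT_\Lambda$, then $0\le b_{j+1}\le16\Lambda b_j$. Hence $0\le p^{(2m)}\le(16\Lambda)^{m-1}(b_1+16\Lambda p)$ for $m\ge1$. Since $16\Lambda\eta^2\le1$ and $\sinh1-1<\frac15$, the sum in \eqref{taylor} is at least
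\[
\eta p-\tfrac15(b_1+16\Lambda p)\eta^3\ge\tfrac15\eta(4p-b_1\eta^2).
\]
Now use $p\ge b_1\xi^2/2$ and $b_1=4t_1$.
\end{proof}

In particular, the RH problem is unchanged if the lips are replaced by curves along which $\Re z^{1/2}$ eventually stays in a compact subset of $(0,2\eta_0)$. The same applies to the weaker condition
\begin{enumerate}
\item[(b$'$)] $\Psi(z)=z^{-\sigma_3/4}N\big(I+O(z^{-1/2})\big)e^{\theta(z)\sigma_3}$ as $z\to\infty$.
\end{enumerate}

\begin{lemma}\label{gauge}
Two functions that satisfy {\rm(a)} and {\rm(b$'$)} differ by a constant left factor $\smat10{*}1$. In particular they have the same first row. If both satisfy {\rm(b)}, they coincide.
\end{lemma}

\begin{proof}
By Liouville's theorem $\det B\equiv1$. The ratio of the two functions is entire and equals $z^{-\sigma_3/4}(I+O(z^{-1/2}))z^{\sigma_3/4}$. Apply Liouville's theorem again.
\end{proof}

\subsection{Solvability}

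The function $M=\Psi e^{-\theta\sigma_3}N^{-1}z^{\sigma_3/4}$ has no jump on the negative axis. By Lemma \ref{lens}, its jumps on the lips are $I+O(e^{-c|z|})$. For large $r_1$, the small norm theory \cite{DZ,DKMVZ} gives a function $X=I+O(1/z)$ with $\det X=1$ that has these jumps on the part of the lips where $|z|>r_1$, and no others. It has a complete expansion in $1/z$, which may be differentiated in $z$ and $x$. The function
\[
V(z)=W(z)z^{\gamma\sigma_3/2}T(z)e^{-\theta(z)\sigma_3}N^{-1}z^{\sigma_3/4}X(z)^{-1}
\]
is analytic for $r_1<|z|<\infty$, and $\det V=1$. Since $M=BVX$, the RH problem asks for an entire $B$ with $BV=I+O(1/z)$.

By Birkhoff's factorization theorem \cite{CG}, there are an integer $n\ge0$ and an entire invertible $B$ such that $z^{-n\sigma_3}BV$ is analytic and invertible at infinity. If $n=0$ we are done, after multiplying $B$ by a constant matrix. If $n>0$, the second row of $B$ contradicts the following lemma.

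\begin{lemma}[Vanishing lemma]
Let $x\in\mathbb R$. An entire row vector $(\beta_1,\beta_2)$ with $(\beta_1,\beta_2)V=O(1/z)$ is zero.
\end{lemma}

\begin{proof}
Put $y=\beta_2+w\beta_1$. Since $\Re\theta\ge0$ in the lenses for large $z$, we have, uniformly in the cut plane,
\[
\beta_1=O\big(|z|^{-\frac\gamma2-\frac34}|e^{\theta}|\big),\qquad y=O\big(|z|^{\frac\gamma2-\frac34}|e^{-\theta}|\big),\qquad z\to\infty.
\]
Thus $y(z)\overline{\beta_1(\bar z)}$ is analytic off $(-\infty,0]$, is $O(z^{-3/2})$ at infinity and $o(1/z)$ at zero, and has the additive jump $|z|^\gamma|\beta_1|^2$. By Cauchy's theorem $\int_{-\infty}^0|z|^\gamma|\beta_1|^2\,dz=0$, so $\beta_1\equiv0$.

Now $y=\beta_2$ is entire. By Lemma \ref{lens}, the even function $y(s^2)$ is polynomially bounded in the strip $|\Re s|\le\eta_0$, and is $O(e^{-c|s|^2})$ on its boundary. The Phragm\'en--Lindel\"of principle, applied to $y(s^2)e^{\pm is}$, gives $y(s^2)=O(e^{-|s|})$ on the imaginary axis. Hence $y(s^2)e^{\theta(s^2)}$ is analytic and polynomially bounded for $\Re s\ge0$, and decays exponentially on the boundary. Such a function vanishes, since otherwise its logarithmic integral would converge.
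\end{proof}

\subsection{Dependence on $x$ and $f$; proof of Theorem \ref{thm3}(a)}

Among analytic matrix functions on an annulus, those that admit a factorization with zero indices form an open set, and the normalized factors depend analytically on the function \cite{CG}. For $x$ in a bounded subset of $\mathbb C$ we can use a single radius $r_1$, and $V$ is analytic in $x$. Therefore $B$, $M$, and the coefficients in the expansion of $M$ are analytic in $x$ near the real line.

Let $f_n\to f$ as in Theorem \ref{thm3}(a). By \eqref{class} the convergence is locally uniform in $\mathbb C$, and \eqref{lens1} bounds the jumps on the lips uniformly in $n$. Hence $X_n\to X$, and $V_n\to V$ on a fixed annulus, locally uniformly in $x$. It follows that $B_n(0)$ and the $1/z$ coefficient of $M_n$ converge, uniformly in a complex neighborhood of any compact real interval. They determine $\cR_\gamma$ and $u_\gamma$ through \eqref{Rat0} and \eqref{prod} below. Cauchy's estimates give the convergence of the derivatives. This proves Theorem \ref{thm3}(a).

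\subsection{The Lax pair}

For real $x$, the function $\sigma_3\overline{B(\bar z)}\sigma_3$ solves the same problem as $B$. So $B_{11}$ is real and $B_{12}$ is imaginary on the real axis. For $z>0$ we have
\begin{equation}\label{prod}
-2iz^{1/2}\Psi_{11}\Psi_{12}=M_{11}^2+zM_{12}^2.
\end{equation}
Hence the expansion \eqref{udef} exists, and $u_\gamma$ and $\cR_\gamma$ are real and analytic.

Write $M=I+\smat ab{*}{-a}z^{-1}+\cdots$. The function $\Psi'\Psi^{-1}=B'B^{-1}$ is entire, and by (b) it equals $\smat{ib}{-i}{iz-2ia}{-ib}$. Therefore $\Phi=\smat10{ib}{-i}\Psi$ satisfies
\begin{equation}\label{xeq}
\Phi'=\mat01{z+u}0\Phi,\qquad\det\Phi=-i,
\end{equation}
for some function $u(x)$. It follows from \eqref{xeq} that the left-hand side of \eqref{prod} satisfies the identity in \eqref{rho}. Its asymptotic series is therefore $\rho=1-u/(2z)+\cdots$, and $u=u_\gamma$.

Next, by (a),
\begin{equation}\label{zder}
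z\Psi_z\Psi^{-1}=zB_zB^{-1}+B\mat{\gamma/2}{zw_z-\gamma w}0{-\gamma/2}B^{-1}.
\end{equation}
The function $zw_z-\gamma w$ is zero for $\gamma\notin\mathbb Z$ and equals $(-z)^\gamma/(2\pi i)$ otherwise. Hence $A=z\Phi_z\Phi^{-1}$ is entire and traceless, and $\det A(0)=-\gamma^2/4$. Put $F=A_{12}=i[z\Psi_z\Psi^{-1}]_{12}$. Compatibility with \eqref{xeq} gives
\begin{equation}\label{zeq}
z\Phi_z=A\Phi,\qquad A=\mat{-F'/2}{F}{(z+u)F-F''/2}{F'/2}.
\end{equation}
By \eqref{zder} and \eqref{Rat0} we have $2F|_{z=0}=\cR_\gamma$. The relation $\det A(0)=-\gamma^2/4$ is then \eqref{string}.

Suppose that $f$ is a polynomial. Then $A$ is a polynomial in $z$, by (b). Since $\partial_z\log(\Psi_{12}/\Psi_{11})=-2\theta_z+O(z^{-3/2})$, we find
\begin{equation}\label{Fdef}
F=\text{polynomial part of }\tau\rho,\qquad
\tau=z^{1/2}\theta_z=\frac x2+\sum_j(j+\tfrac12)c_jt_j(-z)^j.
\end{equation}
As $(2j+1)c_j\binom{2j}j=4^j$, this gives $2F|_{z=0}=x+\sum t_jR_j[u]$, which is \eqref{Rdef}.

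\section{Proof of Theorems \ref{thm2}(a) and \ref{thm3}(b): asymptotics as $x\to-\infty$}\label{sec3}

\subsection{The $g$-function}

Let $x=-f(u_0)$ with $u_0\ge e_0$, and put
\[
\omega=z+u_0,\qquad\lambda=f'(u_0),\qquad\tilde t_m=f^{(m)}(u_0)/m!.
\]
Define
\begin{equation}\label{gdef}
g(z)=\omega^{1/2}\sum_{m\ge1}c_m\tilde t_m(-\omega)^m=-\int_{-z}^{u_0}f'(v)(z+v)^{1/2}\,dv.
\end{equation}
The second equality is the beta integral $c_m=m\int_0^1s^{m-1}(1-s)^{1/2}ds$. The same integral shows that
\begin{equation}\label{gtheta}
g(z)-\theta(z)=\int_0^{u_0}f'(v)\big(z^{1/2}-(z+v)^{1/2}\big)\,dv=O(z^{-1/2}),\qquad z\to\infty.
\end{equation}
We will prove \eqref{minus2} for large $\lambda$ under the following two assumptions, where $r>0$ is small and fixed.
\begin{enumerate}
\item[(i)] $\sum_{m\ge1}\tilde t_mv^m\in\cT_\Lambda$.
\item[(ii)] $\Re g(z)\le-c_0\lambda|\omega|^{1/2}$ for $-u_0+r\le z\le0$ and for $|z|\le r$, with $c_0>0$.
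\end{enumerate}
All constants in this section depend only on $\Lambda,\gamma,e_0,r,c_0$. We first check that the assumptions cover both theorems.

\paragraph{The case $f\in\cT_\Lambda$.}
For $j\ge m$ we have
\[
t_{j+1}\binom{j+1}{m+1}\le\frac{\Lambda(j+1)}{j^2(m+1)}\,t_j\binom jm\le\frac\Lambda{m^2}\,t_j\binom jm.
\]
Multiplying by $u_0^{j-m}$ and summing over $j$ gives (i). The case $m=1$, applied at any point of $[0,\infty)$, gives $f''\le2\Lambda f'$. Hence $f'(u_0-s)\ge\lambda e^{-2\Lambda s}$ for $0\le s\le u_0$. For $r\le\omega\le u_0$ this yields
\[
-g=\int_0^\omega f'(u_0-s)(\omega-s)^{1/2}ds\ge\lambda(\omega/2)^{1/2}\int_0^{r/2}e^{-2\Lambda s}ds.
\]
For $|z|\le r\le e_0/4$, split the integral in \eqref{gdef} at $v=0$. The integral over $[0,u_0]$ has real part at least $c\lambda u_0^{1/2}$, with $c$ independent of $r$. The remaining integral is at most $\lambda r^{3/2}$ in modulus, because $|f'(v)|\le\lambda$ for $|v|\le u_0$. So (ii) holds for small $r$.

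\paragraph{The case of a polynomial $f$.}
The substitution $z\mapsto u_0z$ in the RH problem shows that
\begin{equation}\label{scale}
u_\gamma(x;f)=u_0\,u_\gamma(\hat x;\hat f),\qquad\cR_\gamma(x;f)=u_0^{-1/2}\cR_\gamma(\hat x;\hat f),
\end{equation}
where $\hat x=u_0^{1/2}x$ and $\hat f(v)=u_0^{1/2}f(u_0v)$. For the rescaled data the root is $1$, and $\lambda=u_0^{3/2}f'(u_0)$ is of order $|x|^{1+1/(2k)}$. Moreover $\hat f/\lambda\to v^k/k$ as $x\to-\infty$. Hence (i) holds for large $-x$ with $\Lambda=k^3$. The limit of $g/\lambda$ is negative on $(-1,0]$, so (ii) holds for small $r$ and large $-x$. By \eqref{scale}, the estimate \eqref{minus2} for the rescaled data is \eqref{minus}.

\subsection{First transformation $\Psi\mapsto C$}

Let $U^{(e)}=\{|\omega|<r\}$ and $U^{(0)}=\{|z|<r\}$, with $r\le\min(e_0/4,\eta_0^2)$. By (i), if $r$ is small in terms of $\Lambda$, then
\[
\zeta(z)=\big(-\tfrac32g(z)\big)^{2/3}=\lambda^{2/3}\omega\,(1+O(\omega))
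\]
is conformal on $U^{(e)}$. We move the lenses so that they start at $-u_0$. Inside $U^{(e)}$ the lips are the curves $\arg\zeta=\pm2\pi/3$. Outside we continue them with $\omega^{1/2}=\eta+i\xi$, where $\sqrt r/4\le\eta\le\min(\eta_0,|\xi|)$, and $\eta=\eta_0$ for large $|\xi|$.

As a function of $\omega$, $g$ has the form \eqref{theta} with $x=0$ and couplings $\tilde t_m$. So (i) and \eqref{lens1} give
\begin{equation}\label{lips}
\Re g(z)\ge c\lambda|\omega|\qquad\text{on the lips outside }U^{(e)}.
\end{equation}
With these lenses in \eqref{Tdef}, define $C=\Psi e^{-g\sigma_3}$.

\paragraph{Riemann--Hilbert problem for $C$}
\begin{enumerate}
\item[(a)] $C$ is analytic off $(-\infty,0]$ and the lips, and is bounded near $-u_0$.
\item[(b)] The jump matrix is $J$ on $(-\infty,-u_0)$, and it is
\[
\mat{e^{\pi i\gamma}}{e^{2g}}0{e^{-\pi i\gamma}}\text{ on }(-u_0,0),\qquad
\mat10{e^{\pm\pi i\gamma-2g}}1\text{ on the upper/lower lip}.
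\]
\item[(c)] $C=z^{-\sigma_3/4}N(I+O(z^{-1/2}))$ as $z\to\infty$.
\item[(d)] $Ce^{g\sigma_3}z^{-\gamma\sigma_3/2}W^{-1}$ is analytic in $U^{(0)}$.
\end{enumerate}
By \eqref{gtheta} and Lemma \ref{gauge}, any solution of this problem has the same first row as $C$.

\subsection{Construction of parametrices}

\subsubsection*{Global parametrix}
As in \cite[Section 2.4.1]{IKO2}, we take
\[
P^{(\infty)}(z)=H(z)z^{\gamma\sigma_3/2},\qquad H(z)=\omega^{-\sigma_3/4}N\big(\omega^{1/2}+u_0^{1/2}\big)^{-\gamma\sigma_3}.
\]
It has the jump $J$ on $(-\infty,-u_0)$ and $e^{\pi i\gamma\sigma_3}$ on $(-u_0,0)$, and it satisfies (c). The scalar factor $z^{\gamma/2}(\omega^{1/2}+u_0^{1/2})^{-\gamma}$ and its inverse are uniformly bounded on the lips and on $\partial U^{(e)}$. They are $O(1+\omega^{|\gamma|/2})$ on $[-u_0+r,-r]$.

\subsubsection*{Local parametrix at $-u_0$}
Let $\Phi^{(Ai)}_{\gamma/2}$ be the Airy model function of \cite[Section 2.4.2]{IKO2}. It has the jumps in (b), with $g$ replaced by $0$, on the rays $\arg\zeta=0,\pm2\pi/3,\pi$, and
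\[
\Phi^{(Ai)}_{\gamma/2}(\zeta)=\zeta^{-\sigma_3/4}\big(I+O(\zeta^{-3/2})\big)Ne^{\pm\pi i\gamma\sigma_3/2}e^{-\frac23\zeta^{3/2}\sigma_3},\qquad\pm\Im\zeta>0.
\]
In $U^{(e)}$ put
\[
P^{(e)}=\Big[P^{(\infty)}e^{\mp\pi i\gamma\sigma_3/2}N^{-1}\zeta^{\sigma_3/4}\Big]\Phi^{(Ai)}_{\gamma/2}(\zeta)\,e^{-g\sigma_3}.
\]
The factor in brackets has no jumps and is $O(|\omega|^{-1/2})$, so it is analytic. Thus $P^{(e)}$ has the same jumps as $C$, and $P^{(e)}(P^{(\infty)})^{-1}=I+O(1/\lambda)$ on $\partial U^{(e)}$.

\subsubsection*{Local parametrix at $0$}
The functions $g$ and $H$ are analytic in $U^{(0)}$, so
\[
P^{(0)}=H\mat1{we^{2g}}01z^{\gamma\sigma_3/2}
\]
satisfies (d). By (ii), $P^{(0)}(P^{(\infty)})^{-1}=I+O(e^{-c\lambda\sqrt{u_0}})$ on $\partial U^{(0)}$.

\subsection{Second transformation $C\mapsto D$ and conclusion}

Let $P$ be the local parametrix in each disc and $P^{(\infty)}$ elsewhere. Then $DP$ solves the problem for $C$, provided that $D=I+O(1/z)$ has the appropriate jumps on the two circles, on $[-u_0+r,-r]$, and on the lips outside $U^{(e)}$. These jumps are $I+O(1/\lambda)$ on $\partial U^{(e)}$. By (ii) and \eqref{lips}, they are $I+O(e^{-c\lambda|\omega|^{1/2}})$ elsewhere.

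The Cauchy operators on these contours are bounded in $L^2$, uniformly in $u_0$. Hence $D$ exists for large $\lambda$. Its integral representation gives
\[
D(z)=I+\frac{D_1}z+O(z^{-2}),\qquad D_1=O\Big(\frac1\lambda\Big),\qquad D(0)=I+O\Big(\frac1{\lambda u_0}\Big).
\]
For the last estimate we use that $1/|z|=O((1+|\omega|)/u_0)$ on the contour.

For large positive $z$ the first rows of $C$ and $DP^{(\infty)}$ agree, so that
\[
-2iz^{1/2}\Psi_{11}\Psi_{12}=(z/\omega)^{1/2}\big(D_{11}^2+\omega D_{12}^2\big).
\]
By \eqref{udef},
\begin{equation}\label{uD}
u_\gamma=u_0-4[D_1]_{11}-2[D_1]_{12}^2=u_0+O(1/\lambda).
\end{equation}
In $U^{(0)}$ the first rows of $B$ and $DHe^{g\sigma_3}$ agree. For $\gamma\ne0$, \eqref{Rat0} therefore gives
\[
u_0^{1/2}\cR_\gamma=\gamma\big(D_{11}(0)^2+u_0D_{12}(0)^2\big)=\gamma+O(1/\lambda).
\]
For $\gamma=0$ it gives $u_0^{1/2}\cR_0=O(e^{2g(0)})=O(1/\lambda)$. This proves \eqref{minus2}, and with it Theorems \ref{thm2}(a) and \ref{thm3}(b).

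\section{Proof of \eqref{plus}: asymptotics as $x\to+\infty$}\label{sec4}

Here we can use $\theta$ itself as the $g$-function. Fix $r\le\eta_0^2$. For large $x$, the map $\zeta=\theta(z)^2=x^2z(1+O(z/x))$ is conformal on $|z|\le r$. We let the lips start at $0$ along $\arg\zeta=\pm2\pi/3$, and continue them outside the disc with $\sqrt r/4\le\Re z^{1/2}\le\eta_0$. There $\Re\theta\ge c(x+|z|)$, by Lemma \ref{lens}.

Let $\Psi^{(Bes)}(\zeta)$ be the Bessel model function \cite[Section 6]{KMVV}. It satisfies (a) and (b$'$) with $\theta=\zeta^{1/2}$ and with lips on the rays $\arg\zeta=\pm2\pi/3$. Outside the lenses its first row is $\big(\sqrt\pi I_\gamma(\zeta^{1/2}),\,iK_\gamma(\zeta^{1/2})/\sqrt\pi\big)$. As parametrix for $\Psi e^{-\theta\sigma_3}$ we take
\[
P=z^{-\sigma_3/4}N\ \text{ for }|z|>r,\qquad P=(\zeta/z)^{\sigma_3/4}\Psi^{(Bes)}(\zeta)e^{-\theta\sigma_3}\ \text{ for }|z|<r.
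\]
The local part has the correct jumps and the correct behavior at $0$. The error $D$ has jumps $I+O(1/x)$ on the circle and $I+O(e^{-c(x+|z|)})$ on the lips outside it. Hence $D_1=O(1/x)$. The first equality in \eqref{uD} holds with $u_0=0$, and gives \eqref{plus}. The proof of Theorem \ref{thm1} is complete.

\section{Proof of Theorem \ref{thm2}(b): uniqueness}\label{sec5}

Let $u$ be as in Theorem \ref{thm2}(b). We construct a solution of the model RH problem from the Weyl solutions of
\begin{equation}\label{schr}
\psi''=(z+u)\psi.
\end{equation}

\subsection{Bounds on derivatives}

Differentiating \eqref{string} gives $\cR\mathcal E=0$, where $\mathcal E=u'\cR+2u\cR'-\frac12\cR'''$. So $\mathcal E$ vanishes where $\cR\ne0$. It also vanishes on the interior of $\{\cR=0\}$, and by continuity $\mathcal E\equiv0$. This equation expresses $u^{(2k+1)}$ as a multiple of $xu'$ plus a polynomial in $u,\dots,u^{(2k)}$ of weight at most $2k+3$.

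\begin{lemma}\label{growth}
All derivatives of $u$ grow at most polynomially.
\end{lemma}

\begin{proof}
We use a doubling argument of the kind in \cite{PQS}. Let $|u|\le C(1+|x|)^m$ with $m\ge1$, and put $\mu=\sum_{j=0}^{2k}|u^{(j)}|^{1/(j+2)}$. By the equation, it suffices to prove $\mu=O((1+|x|)^m)$. Suppose instead that $\mu(x_n)/(1+|x_n|)^m\to\infty$.

Let $y_n$ maximize $(1-|x-x_n|)\mu(x)$ on $|x-x_n|\le1$. Put $\mu_n=\mu(y_n)$ and $d_n=1-|y_n-x_n|$. Then $\mu_n\ge d_n\mu_n\ge\mu(x_n)$, and $\mu\le2\mu_n$ on $|x-y_n|\le d_n/2$. Hence the functions $v_n(s)=\mu_n^{-2}u(y_n+s/\mu_n)$ are bounded in $C^{2k}[-1,1]$ for large $n$. By the equation they are bounded in $C^{2k+1}[-1,1]$. They tend to $0$ uniformly, and therefore in $C^{2k}[-1,1]$. This contradicts $\sum_{j\le2k}|v_n^{(j)}(0)|^{1/(j+2)}=1$.
\end{proof}

Define $F$ and $A$ from $u$ by \eqref{Fdef} and \eqref{zeq}. Then $2F|_{z=0}=\cR$, and $A(0)$ has eigenvalues $\pm\Gamma/2$. Put $\mathcal L=2(z+u)\partial_x+u'-\frac12\partial_x^3$. Differentiating \eqref{rho} gives $\mathcal L\rho=0$, so $\mathcal L$ maps the polynomial part of $z^j\rho$ to a function independent of $z$. Hence $\mathcal LF-z$ is independent of $z$. At $z=0$ it equals $\mathcal E/2$, and so
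\begin{equation}\label{compat}
\mathcal LF=z.
\end{equation}

\subsection{The Weyl solutions}

We need the following classical facts \cite[Chapter 9]{Teschl}. Since $u$ is bounded below, \eqref{schr} has for $\Im z\ne0$ a solution $\psi^\pm$ that is square integrable at $\pm\infty$, unique up to a factor. The Weyl functions $m^\pm=(\psi^\pm)'/\psi^\pm$ are analytic in $z$, and
\begin{equation}\label{weyl}
\frac{\Im m^+(x,z)}{\Im z}=-\int_x^\infty\frac{|\psi^+(y,z)|^2}{|\psi^+(x,z)|^2}\,dy,\qquad
\frac{\Im m^-(x,z)}{\Im z}=\int_{-\infty}^x\frac{|\psi^-(y,z)|^2}{|\psi^-(x,z)|^2}\,dy.
\end{equation}
The function $m^+$ is meromorphic outside a half-line $(-\infty,z_0]$. Since $u\to+\infty$ at $-\infty$, the function $m^-$ is meromorphic in $\mathbb C$. We may therefore take $\psi^-$ to be real entire in $z$, non-trivial and square integrable at $-\infty$ for every $z$.

\begin{lemma}\label{inv}
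For $\Im z\ne0$ there are $c^\pm(z)$, independent of $x$, such that
\[
z\psi^\pm_z-F(\psi^\pm)'+\tfrac12F'\psi^\pm=c^\pm(z)\psi^\pm.
\]
\end{lemma}

\begin{proof}
The statement does not depend on the normalization of $\psi^\pm$, as long as it is analytic in $z$. We treat $\psi=\psi^+$ with $\psi(0,z)=1$; the other case is the same. By \eqref{compat}, the left-hand side solves \eqref{schr}. So it suffices to show that it is square integrable at $+\infty$.

By \eqref{weyl}, the $L^2(0,\infty)$ norm of $\psi$ is locally bounded in $z$. Cauchy's formula then gives $\psi_z\in L^2(0,\infty)$.

Let $I(y)=\int_y^\infty|\psi|^2$. Multiply \eqref{schr} by $\chi^2\bar\psi$, where $\chi$ is a cutoff supported in $[y/2,4y]$ and equal to $1$ on $[y,2y]$, and integrate. As $u$ is bounded below, we get $\int_y^{2y}|\psi'|^2\le CI(y/2)$ for $y\ge1$. By \eqref{weyl} we also have $|\Im z|\,I\le|\psi\psi'|$. Averaging this over $[y,2y]$ gives
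\[
I(2y)\le Cy^{-1}I(y/2).
\]
Hence $I(y)$ and $\int_y^{2y}|\psi'|^2$ decay faster than any power of $y$. By Lemma \ref{growth}, $F\psi'$ and $F'\psi$ are square integrable at $+\infty$.
\end{proof}

Fix $x$ and put $\Phi^\pm=(\psi^\pm,(\psi^\pm)')^{\mathsf T}$. The lemma and its $x$-derivative say that $z\Phi^\pm_z-A\Phi^\pm=c^\pm\Phi^\pm$. So the lines spanned by $\Phi^\pm$ are invariant under the system \eqref{zeq}. By analytic continuation across the far part of the positive axis, each line is spanned by a single solution of \eqref{zeq} on $\mathbb C\setminus(-\infty,0]$. We call these solutions $\Phi_1$ (for $\Phi^-$) and $\Phi_2$ (for $\Phi^+$).

Since $\Phi^-$ is real entire and never zero, $c^-$ is real entire. Define $\gamma=-2c^-(0)$, which is independent of $x$. Then
\begin{equation}\label{gamma}
A(0)\Phi^-(0)=\tfrac\gamma2\Phi^-(0),\qquad|\gamma|=\Gamma,\qquad\Phi_1=z^{\gamma/2}h(z)\Phi^-(z),
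\end{equation}
with $h$ entire and zero-free.

\subsection{The Stokes data}

By \eqref{rho} and \eqref{Fdef} we have $-\det A=z\tau^2+O(z^k)$. Thus $A/z$ has eigenvalues $\pm\theta_z+O(z^{-3/2})$, with eigenvectors $(1,\pm z^{1/2}+O(z^{-1/2}))^{\mathsf T}$. Diagonalizing, we obtain a formal fundamental solution of \eqref{zeq} of the form
\begin{equation}\label{formal}
\mat100{-i}z^{-\sigma_3/4}N\big(I+O(z^{-1/2})\big)e^{\theta\sigma_3}.
\end{equation}
In its first and second column, the ratio of the lower to the upper entry behaves like $z^{1/2}$ and $-z^{1/2}$, respectively.

Consider the sectors
\[
S_l=\Big\{\frac{2\pi l}{2k+1}<\arg z+\pi<\frac{2\pi(l+1)}{2k+1}\Big\}.
\]
Those with $0\le l\le2k$ fill the cut plane. The second column of \eqref{formal} is recessive in $S_l$ for even $l$, and the first column for odd $l$. We use the standard theory of irregular singular points \cite{Wasow}. There is a unique solution $y_l$ that is asymptotic to the recessive column in $S_l$, and this asymptotics holds in closed subsectors of the open sector $S_{l-1}\cup\overline{S_l}\cup S_{l+1}$. Any solution that is not a multiple of $y_l$ is asymptotic in $S_l$ to a non-zero multiple of the other column.

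Let $0\le l\le2k$ be even. If $\Phi_2$ were not a multiple of $y_l$, then $m^+\sim z^{1/2}$ along a non-real ray in $S_l$. This contradicts the sign in \eqref{weyl}. In the same way, $\Phi_1$ is a multiple of $y_l$ for every odd $l$ in this range. The solutions $y_l$ and $y_{l+2}$ have the same asymptotics in $S_{l+1}$, so we can normalize
\[
\Phi_1=y_1=y_3=\dots=y_{2k-1},\qquad\Phi_2=y_0=y_2=\dots=y_{2k}.
\]
Put $\widetilde\Psi=(\Psi_1,\Psi_2)=\smat100i(\Phi_1,\Phi_2)$. Then $\det\widetilde\Psi=1$. The column $\Psi_1$ has the asymptotics (b$'$) in closed subsectors of $|\arg z|<\pi$. The column $\Psi_2$, continued analytically, has it in closed subsectors of $|\arg z|<\pi+\frac{2\pi}{2k+1}$.

We now compute the jump on $(-\infty,0)$, which is constant because the boundary values solve the same system. By \eqref{gamma}, $\Psi_{1,+}=e^{\pi i\gamma}\Psi_{1,-}$. The matrix $z^{-\sigma_3/4}Ne^{\theta\sigma_3}$ has the jump $J$, so letting $z\to-\infty$ gives $\det(\Psi_{2,+},\Psi_{2,-})=1$. Together with $\det\widetilde\Psi=1$, this yields
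\[
\Psi_{2,+}=\Psi_{1,-}+e^{-\pi i\gamma}\Psi_{2,-}.
\]
So $\widetilde\Psi$ has the jump \eqref{jump}.

It follows that, for $\pm\Im z>0$, the solution $\Psi_1\mp e^{\pm\pi i\gamma}\Psi_2$ is the continuation of $\mp\Psi_2$ across the cut from the other half-plane. It therefore has the asymptotics of the first column in (b$'$) in a thin sector $\pi-\varepsilon\le\pm\arg z\le\pi$. In the part of this sector outside $\Omega_\pm$, the function $e^{-2\theta}$ decays faster than any power, so $\Psi_1$ has the same asymptotics there. We conclude that $\widetilde\Psi T$ satisfies (b$'$) uniformly as $z\to\infty$.

\subsection{The behavior at the origin and conclusion}

The Green function
\[
G=\frac1{m^--m^+}=-i\widetilde\Psi_{11}\widetilde\Psi_{12}
\]
has negative imaginary part in the upper half-plane, by \eqref{weyl}. Hence $\Im G_+$ is locally integrable on $\mathbb R$. By \eqref{jump} and \eqref{gamma}, on the negative axis
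\[
2\,|\Im G_+|=|z|^\gamma\,|h(z)\psi^-(x,z)|^2.
\]
Choosing $x$ with $\psi^-(x,0)\ne0$, we conclude that $\gamma>-1$.

Let $x$ be arbitrary again, and put $\widetilde B=\widetilde\Psi z^{-\gamma\sigma_3/2}W^{-1}$. This function is analytic in $\mathbb C\setminus\{0\}$, and its first column $\beta_1$ is entire. Its second column $\beta_2$ has at most a pole at $0$, because $0$ is a regular singular point of \eqref{zeq}. With $\widetilde A=\smat100iA\smat100{-i}$, the system gives
\[
z\,\partial_z\beta_2-\tfrac\gamma2\beta_2+(zw_z-\gamma w)\beta_1=\widetilde A\beta_2,
\]
and the third term on the left is entire. If $\beta_2$ had a pole of order $p\ge1$, its leading coefficient would be an eigenvector of $\widetilde A(0)$ with eigenvalue $-p-\gamma/2$. The eigenvalues are $\pm\gamma/2$, so this would force $\gamma=-p$, which is impossible. Hence $\widetilde B$ is entire.

Thus $\widetilde\Psi T$ satisfies (a) and (b$'$). By Lemma \ref{gauge} it differs from $\Psi$ by a constant lower unipotent left factor. Such a factor does not change $F=i[z\Psi_z\Psi^{-1}]_{12}$, so $u$ and $u_\gamma$ give the same polynomial \eqref{Fdef}. Comparing the coefficients of $z^{k-1}$, we get $u(x)=u_\gamma(x)$. This proves part (b).

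Finally, every $u_\gamma$ satisfies \eqref{BC}, by \eqref{plus} and \eqref{minus}, and different values of $\gamma$ give different solutions, by \eqref{minus}. Conversely, \eqref{BC} implies the hypotheses of part (b). The number of solutions is therefore the number of $\gamma>-1$ with $|\gamma|=\Gamma$. This completes the proof of Theorem \ref{thm2}.

\appendix
\section{Appendix. Relation to the Painlev\'e II hierarchy}

The $k$th equation of the Painlev\'e II hierarchy, with parameter $\nu\in\mathbb R$, is
\begin{equation}\label{PII}
q\cR-\tfrac12\cR'=\nu-\tfrac12,\qquad\cR=x+\sum_{j=1}^kt_jR_j[q^2+q'].
\end{equation}
For $k=1$ and $t_1=1$ it reads $\frac12q''=q^3+xq-\nu$. Its Hastings--McLeod solutions are those with
\begin{equation}\label{HMBC}
q\sim(-x/t_k)^{\frac1{2k}},\ \ q'=o(q^2)\ \text{ as }x\to-\infty,\qquad q,\,q'\to0\ \text{ as }x\to+\infty.
\end{equation}

\begin{corollary}
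Let $k\ge1$, and let $t_1,\dots,t_k$ be real with $t_k>0$. The problem \eqref{PII}--\eqref{HMBC} has at most one smooth real solution, and it has none if $\nu\le-\frac12$.
\end{corollary}

\begin{proof}
Let $q$ be a solution, and put $u=q^2+q'$ and $Y=q\cR-\frac12\cR'$. The left-hand side of \eqref{string} equals $Y^2+\cR Y'$; this is the Miura map of \cite{DJMW}. So $u$ solves \eqref{string} with $\Gamma=|\nu-\frac12|$, and it satisfies \eqref{BC}. By Section \ref{sec5}, $u=u_\gamma$, where $\gamma>-1$ is the number in \eqref{gamma}.

The function $\exp\int_0^xq$ solves \eqref{schr} at $z=0$ and is square integrable at $-\infty$. Hence $q=m^-(x,0)$, so $q$ is determined by $u$. The first component of the eigenvalue equation in \eqref{gamma} now reads $Y=\gamma$. Thus $\nu=\gamma+\frac12>-\frac12$, and $\nu$ determines $u$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCG} M. Cafasso, T. Claeys, and M. Girotti, Fredholm determinant solutions of the Painlev\'e II hierarchy and gap probabilities of determinantal point processes, Int. Math. Res. Not. (2021), 2437--2478.

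\bibitem{CJP} J.E. Carlisle, C.V. Johnson, and J.S. Pennington, D-branes and fluxes in supersymmetric quantum mechanics, J. Phys. A 41 (2008), 085401.

\bibitem{Cl} T. Claeys, Pole-free solutions of the first Painlev\'e hierarchy and non-generic critical behavior for the KdV equation, Physica D 241 (2012), 2226--2236.

\bibitem{CIK} T. Claeys, A. Its, and I. Krasovsky, Higher-order analogues of the Tracy--Widom distribution and the Painlev\'e II hierarchy, Comm. Pure Appl. Math. 63 (2010), 362--412.

\bibitem{CKV} T. Claeys, A.B.J. Kuijlaars, and M. Vanlessen, Multi-critical unitary random matrix ensembles and the general Painlev\'e II equation, Ann. Math. 168 (2008), 601--641.

\bibitem{CG} K. Clancey and I. Gohberg, Factorization of Matrix Functions and Singular Integral Operators, Birkh\"auser, Basel, 1981.

\bibitem{CJPi} P.A. Clarkson, N. Joshi, and A. Pickering, B\"acklund transformations for the second Painlev\'e hierarchy: a modified truncation approach, Inverse Problems 15 (1999), 175--187.

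\bibitem{DJM1} S. Dalley, C.V. Johnson, and T.R. Morris, Multicritical complex matrix models and non-perturbative 2D quantum gravity, Nucl. Phys. B 368 (1992), 625--654.

\bibitem{DJM2} S. Dalley, C.V. Johnson, and T.R. Morris, Non-perturbative two-dimensional quantum gravity, Nucl. Phys. B 368 (1992), 655--670.

\bibitem{DJMW} S. Dalley, C.V. Johnson, T.R. Morris, and A. W\"atterstam, Unitary matrix models and 2D quantum gravity, Mod. Phys. Lett. A 7 (1992), 2753--2762.

\bibitem{DKMVZ} P. Deift, T. Kriecherbauer, K.T-R McLaughlin, S. Venakides, and X. Zhou, Uniform asymptotics for polynomials orthogonal with respect to varying exponential weights and applications to universality questions in random matrix theory, Comm. Pure Appl. Math. 52 (1999), 1335--1425.

\bibitem{DZ} P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation, Ann. Math. 137 (1993), 295--368.

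\bibitem{FIKN} A.S. Fokas, A.R. Its, A.A. Kapaev, and V.Yu. Novokshenov, Painlev\'e Transcendents: The Riemann--Hilbert Approach, Amer. Math. Soc., Providence, 2006.

\bibitem{HM} S.P. Hastings and J.B. McLeod, A boundary value problem associated with the second Painlev\'e transcendent and the Korteweg--de Vries equation, Arch. Rational Mech. Anal. 73 (1980), 31--51.

\bibitem{IKO1} A.R. Its, A.B.J. Kuijlaars, and J. \"Ostensson, Critical edge behavior in unitary random matrix ensembles and the thirty fourth Painlev\'e transcendent, Int. Math. Res. Not. (2008), rnn017.

\bibitem{IKO2} A.R. Its, A.B.J. Kuijlaars, and J. \"Ostensson, Asymptotics for a special solution of the thirty fourth Painlev\'e equation, Nonlinearity 22 (2009), 1523--1558. Section numbers refer to the arXiv version of November 2008.

\bibitem{J1} C.V. Johnson, Nonperturbative Jackiw--Teitelboim gravity, Phys. Rev. D 101 (2020), 106023.

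\bibitem{J2} C.V. Johnson, Jackiw--Teitelboim supergravity, minimal strings, and matrix models, Phys. Rev. D 103 (2021), 046012.

\bibitem{J3} C.V. Johnson, Explorations of nonperturbative Jackiw--Teitelboim gravity and supergravity, Phys. Rev. D 103 (2021), 046013.

\bibitem{KMS} I.R. Klebanov, J. Maldacena, and N. Seiberg, Unitary and complex matrix models as 1-d type 0 strings, Comm. Math. Phys. 252 (2004), 275--323.

\bibitem{KMVV} A.B.J. Kuijlaars, K.T-R McLaughlin, W. Van Assche, and M. Vanlessen, The Riemann--Hilbert approach to strong asymptotics for orthogonal polynomials on $[-1,1]$, Adv. Math. 188 (2004), 337--398.

\bibitem{Moore} G. Moore, Geometry of the string equations, Comm. Math. Phys. 133 (1990), 261--304.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, and P. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems I, Duke Math. J. 139 (2007), 555--579.

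\bibitem{Ryb} A. Rybkin, On the evolution of a reflection coefficient under the Korteweg--de Vries flow, J. Math. Phys. 49 (2008), 072701.

\bibitem{SSS} P. Saad, S.H. Shenker, and D. Stanford, JT gravity as a matrix integral, arXiv:1903.11115.

\bibitem{Teschl} G. Teschl, Mathematical Methods in Quantum Mechanics, 2nd ed., Amer. Math. Soc., Providence, 2014.

\bibitem{Wasow} W. Wasow, Asymptotic Expansions for Ordinary Differential Equations, Interscience, New York, 1965.

\end{thebibliography}
\end{document}
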